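\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\gO}{\Omega}
\newcommand{\one}{{\bf 1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\nin}{\noindent}

\title{Approximating Boolean functions with few terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Boolean function of $n$ variables is $\eps$-close to a
DNF with $O(2^n/(1+\eps n))$ terms, and that this is best possible. This
closes the gap between $2^n/n$ and $2^n/\log n$ left by Blais and Tan. We
also find the order of the smallest approximating DNF for a random
function, again as a function of both $n$ and $\eps$.
\end{abstract}

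\section{Introduction}

Write $\gO_n=\{0,1\}^n$, with addition modulo 2 and unit vectors $e_i$,
and put $e_T=\sum_{i\in T}e_i$. Uniform measure on any cube is denoted
$\mu$, and $\log$ means $\log_2$. A {\em subcube} is a set
\[
Q(x,D)=\{x+e_T:T\sub D\}\qquad (x\in\gO_n,\ D\sub[n]),
\]
and its {\em width} is $n-|D|$, the number of variables it fixes. We think
of a {\em DNF} as a collection of subcubes, called its {\em terms}, and
identify it with the indicator of their union.

For $f:\gO_n\to\{0,1\}$, let $L_\eps(f)$ be the least number of terms in a
DNF $g$ with $\mu(g\neq f)\le\eps$, and set
\[
L_\eps(n)=\max_f L_\eps(f).
\]
Parity shows that $L_0(n)=2^{n-1}$. Blais and Tan \cite{BT} discovered
that this worst case disappears once errors are allowed: for fixed
$\eps\in(0,1/2)$,
\begin{equation}\label{gap}
\Omega(2^n/n)\le L_\eps(n)\le O(2^n/\log n).
\end{equation}
They left open the correct order of magnitude, both for $L_\eps(n)$ and for
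a random $f$, and we know of no later improvement to either bound.

In this note we show that the lower bound in \eqref{gap} is the truth.
Moreover, the inputs on which we err can be chosen before $f$ is known.

\begin{thm}\label{Tupper}
There is an absolute constant $C$ for which the following holds. For each
$n$ and $\eps\in[0,1]$ there is an $X\sub\gO_n$ with $\mu(X)\le\eps$ such
that, for every $f$, the function $f\vee\one_X$ has a DNF with at most
\[
C\,\frac{2^n}{1+\eps n}
\]
terms, each of width at most $n-\lfloor\eps n/C\rfloor$.
\end{thm}

\nin
The error is thus one-sided. Since $X$ may be replaced by any of its
translates, the same bounds hold when error is measured by an arbitrary
probability distribution on $\gO_n$.

The bound on width is optimal apart from the value of $C$ (see
Section~\ref{Sback}). So is the bound on the number of terms, even if
$\eps$ varies with $n$ and errors of both kinds are permitted.

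\begin{thm}\label{Tworst}
For any fixed $\eps_0<1/2$, uniformly in $\eps\in[0,\eps_0]$,
\[
L_\eps(n)=\Theta\left(\frac{2^n}{1+\eps n}\right).
\]
\end{thm}

A typical function turns out to be as hard as the worst one, except when
$\eps$ is very small. (Here ``w.h.p.'' means with probability tending to 1
as $n\to\infty$.)

\begin{thm}\label{Trandom}
Fix $\eps_0<1/2$ and choose $f$ uniformly at random. Then w.h.p.,
simultaneously for all $\eps\in[0,\eps_0]$,
\[
L_\eps(f)=\Theta\left(\frac{2^n}{\eps n+\log n\log\log n}\right).
\]
\end{thm}

\nin
The case $\eps=0$ is a theorem of Korshunov and Kuznetsov
(Theorem~\ref{TKK} below), whose upper bound we use.

The set $X$ is built from a large number of tiny, independently placed
pieces, in the manner of the random CNFs used by Kahn and Kalai \cite{KK}
to produce functions without influential coalitions. Their pieces are
subcubes. Ours are Hamming balls, which Blais and Tan had already used to
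control width. The new point is that a term hung from just outside a ball
can take prescribed values at many points of the ball's boundary at once,
while the rest of the term falls inside the ball.

\section{Background and perspective}\label{Sback}

\subsubsection*{Exact representation}

The shortest DNF of a random function has a long history, for which see
Pippenger \cite{Pi}. Its order of magnitude was found by Korshunov
\cite{Ko} (upper bound) and Kuznetsov \cite{Ku} (lower bound).

\begin{thm}\label{TKK}
For uniformly random $f$, w.h.p.
$L_0(f)=\Theta(2^n/(\log n\log\log n))$.
\end{thm}

\nin
Roughly speaking, the reason is that the largest subcubes through a typical
point on which $f\equiv1$ have about $\log n\log\log n$ elements. Our proof
of the lower bound in Theorem~\ref{Trandom} measures terms by the lengths
of their descriptions, and in this respect is related to the
information-theoretic proof of Kuznetsov's bound in \cite{Pi}. It also uses
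the following form of the edge isoperimetric inequality (see \cite{Ha}).

\begin{thm}\label{Tiso}
For nonempty $P\sub\gO_n$, the subgraph of the cube induced by $P$ has
average degree at most $\log|P|$.
\end{thm}

\subsubsection*{Approximation}

The upper bound in \eqref{gap} is obtained in \cite{BT} by changing a
random set of zeros of $f$ to ones, and then covering most of the ones by
subcubes of dimension about $\log\log n$. To reach $2^n/n$, a typical term
has to account for $\Omega(n)$ ones of $f$. The terms we use do this, and
are exponentially larger than the sets for which they are responsible.

Blais and Tan also proved that, for fixed $\eps>0$, every $f$ can be
$\eps$-approximated in width $c_\eps n$ for some $c_\eps<1$. For this they
cover most of the cube by Hamming balls of linear radius, give up on the
interiors of the balls, and assign a separate term to each relevant point
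of a surface. We borrow the idea of giving up on interiors.

Width less than $(1-2\eps)n$ is not enough for parity \cite{BT}. Indeed,
suppose a DNF with terms of width at most $w$ accepts a set of even points
of measure $\eps_1$ and rejects a set of odd points of measure $\eps_2$,
where $\eps_1+\eps_2\le\eps<1/2$. Each accepted odd point has at least
$n-w$ accepted even neighbors. So $(n-w)(1/2-\eps_2)\le\eps_1n$, whence
$n-w\le2\eps n$.

The lower bound in \eqref{gap} is a count, which we record for later use.

\begin{lemma}\label{Lcount}
For $\gamma\in(0,1/2]$ and uniformly random $f$,
\[
\Pr\big(L_{1/2-\gamma}(f)\le\gamma^22^n/n\big)\le\exp[-\gamma^22^n/2].
\]
\end{lemma}

\nin
{\em Proof.} At most $(3^n+1)^s\le4^{ns}$ functions have DNFs with at most
$s$ terms. By Hoeffding's inequality, each is within distance $1/2-\gamma$
of $f$ with probability at most $\exp[-2\gamma^22^n]$. Now take
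$s=\gamma^22^n/n$ and use $2-\ln4>1/2$.\qed

\subsubsection*{Random clauses}

The examples of \cite{KK}, which were inspired by Ajtai and Linial
\cite{AL}, are conjunctions of $m$ random clauses of length $k$. Thus their
zero sets are unions of random subcubes. The measure of such a union is
governed by $m2^{-k}$, the expected number of pieces containing a given
point. With this number held fixed, one is still free to make the pieces so
small and so numerous that many of them lie in some other useful position.
In \cite{KK} the useful pieces are the clauses that avoid a given
coalition.

We use the same freedom, arranging that few pieces contain a given point
but several lie next to it. The result is a set of measure $\eps$ such
that, at each point outside it, some coalition of $\Omega(\eps n)$
variables lands in the set whenever it makes any change at all. Subcubes
are not suited to this, since a point outside a subcube has at most one
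neighbor in it. With a ball, any number of steps can be taken toward the
center.

One further ingredient is the Hamming code. If $b+1$ is a power of 2, there
is an $H\sub\gO_b$ of size $2^b/(b+1)$ such that each point outside $H$ has
exactly one neighbor in $H$. The use of this code to divide the cube into
stars is a classical device of Lupanov \cite{Lu}.

\subsubsection*{A problem}

We have made no attempt to optimize constants, and doing so would seem to
need a new idea.

\begin{question}
For fixed $\eps\in(0,1/2)$, does $nL_\eps(n)/2^n$ tend to a limit? If so,
what is it?
\end{question}

\section{The construction}

Fix an integer $R\ge2$. A {\em star} is a pair $(x,D)$ consisting of a
point $x$ and a set $D$ of $R$ coordinates. Its {\em leaves} are the points
$x+e_i$ with $i\in D$. We say that a set $E$ {\em supports} the star if
every point of $Q(x,D)$ other than the leaves belongs to $E$. (Leaves may
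or may not belong to $E$.) The use of this notion is that in such a case
\begin{equation}\label{select}
Q(x,I)\sm E=\{x+e_i:i\in I\}\sm E\qquad\forall I\sub D.
\end{equation}
So, away from $E$, a single term can pick out any set of leaves we like.

Theorem~\ref{Tupper} follows easily once we have a small set that supports
an economical covering of its complement by leaves. We find this in two
steps, the first of which leaves a constant fraction of the cube
unattended.

\begin{lemma}\label{Lblock}
Suppose $b\ge4R$ and $b+1$ is a power of $2$. Then there are disjoint
$A,U\sub\gO_b$ with
\[
\mu(A)\le60R/b,\qquad\mu(U)\le1/32,
\]
and a family of at most $20\cdot2^b/R$ stars, each supported by $A$, whose
leaves cover $\gO_b\sm(A\cup U)$.
\end{lemma}

\nin
{\em Proof.} Let $H$ be the Hamming code. Form a random $\Gamma\sub\gO_b$
by including each point independently with probability
\[
p=5\Big/\binom{b-1}{R-1}.
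\]
(This is less than 1, since $\binom{b-1}{R-1}\ge b-1\ge7$.) Let $B$ be the
union of the Hamming balls of radius $R-2$ centered at the points of
$\Gamma$, and set $A=H\cup B$. Our stars are the pairs $(x,D)$ with
\[
x\in H,\qquad|D|=R,\qquad x+e_D\in\Gamma.
\]
Each of them is supported by $A$. For $x\in H$, and if $T\sub D$ has at
least two elements, then $x+e_T$ is at distance $R-|T|\le R-2$ from
$x+e_D$. Let $U$ consist of the points that are neither in $A$ nor leaves.

We bound three expectations. First, any $y\notin H$ can be written as
$x+e_i$ with $x\in H$. The $\binom{b-1}{R-1}$ sets $D$ containing $i$ give
distinct points $x+e_D$, and $y$ is a leaf if any of these is in $\Gamma$.
Hence
\[
\mathbb E\,\mu(U)\le e^{-5}.
\]
Second, the expected number of stars is
\[
|H|\binom bRp=\frac{2^b}{b+1}\cdot\frac{5b}{R}<\frac{5\cdot2^b}{R}.
\]
Third, since $\binom b{j-1}\le\frac13\binom bj$ for $1\le j\le b/4$,
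\[
\mathbb E\,\mu(B)\le\frac32\binom b{R-2}p
=\frac{15}2\cdot\frac{b(R-1)}{(b-R+1)(b-R+2)}
\le\frac{15}2\cdot\frac{16R}{9b}<\frac{14R}b.
\]
By Markov's inequality there is a $\Gamma$ for which none of the three
quantities exceeds four times its expectation. This $\Gamma$ will do,
because $4e^{-5}<1/32$ and $\mu(H)<R/b$.\qed

\mn
{\em Remark.} One could shrink $U$ by increasing $p$, but this would put
powers of $\log(1/\eps)$ into the final bound. Instead, a point whose
coordinates fall in $U$ will try again on a fresh block of half the length.

\begin{lemma}\label{Lcover}
If $m\ge600R$, then there are an $E\sub\gO_m$ with $\mu(E)\le600R/m$ and a
family of at most $21\cdot2^m/R$ stars, each supported by $E$, whose leaves
cover $\gO_m\sm E$.
\end{lemma}

\nin
{\em Proof.} Define $r$ by $2^r\le m<2^{r+1}$ and set $b_j=2^{r-j}-1$, so
that
\begin{equation}\label{bj}
b_j>m/2^{j+2}\qquad(1\le j<r).
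\end{equation}
Let $J$ be the largest $j$ with $b_j\ge4R$. Then $1\le J\le r-4$, and
\eqref{bj} with $j=J+1$ gives $2^{-J}<32R/m$. Since $\sum_{j\le J}b_j<m$,
we may write the points of $\gO_m$ as $z=(z_1,\dots,z_J,z_*)$ with
$z_j\in\gO_{b_j}$. Apply Lemma~\ref{Lblock} in the $j$th block to obtain
$A_j$, $U_j$ and a family of stars.

The {\em level} of $z$ is the least $j$ for which $z_j\notin U_j$, if there
is one. Let $E$ consist of the points with no level, together with those of
level $j$ having $z_j\in A_j$ ($1\le j\le J$). Then
\[
\mu(E)\le32^{-J}+\sum_{j\ge1}32^{-(j-1)}\cdot\frac{60R\cdot2^{j+2}}m
\le\frac{32R}m+\frac{512R}m<\frac{600R}m.
\]

For each $j$, extend each star of the $j$th block to $\gO_m$ in all ways
that put $z_i\in U_i$ for $i<j$. (Coordinates after the $j$th block are
fixed arbitrarily, and $D$ is unchanged.) Any point of the subcube of such
a star, other than a leaf, has $z_j\in A_j$. As $A_j\cap U_j=\emptyset$, it
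has level $j$ and so lies in $E$. Thus $E$ supports these stars.

A point outside $E$ has some level $j$, with $z_j\notin A_j\cup U_j$, and
is therefore a leaf. Finally, the number of stars is at most
\[
\sum_{j\ge1}32^{-(j-1)}\cdot\frac{20\cdot2^m}R<\frac{21\cdot2^m}R.
\]
\qed

\mn
{\em Proof of Theorem} \ref{Tupper}. Let $C_0=7200$ and $C=44C_0$. If
$\eps n<C_0$, take $X=\emptyset$ and use one term for each point of
$f^{-1}(1)$. Otherwise set
\[
R=\lfloor\eps n/C_0\rfloor+1,\qquad m=\lfloor n/2\rfloor,\qquad m'=n-m.
\]
Then $n\ge C_0$, $R\ge2$ and $\eps n/C_0<R\le2\eps n/C_0$. Since
$m'\ge m\ge n/3$, we have
\[
600R/m'\le600R/m\le\eps/2.
\]
So Lemma~\ref{Lcover} supplies $E\sub\gO_m$ and $E'\sub\gO_{m'}$, each of
measure at most $\eps/2$, along with their families of stars. Identify
$\gO_n$ with $\gO_m\times\gO_{m'}$ and take
\[
X=(E\times\gO_{m'})\cup(\gO_m\times E').
\]
The first factor will keep the number of terms down, and the second will
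keep them narrow.

Each $v\in\gO_{m'}\sm E'$ is a leaf, say $v=x'+e_j$, of a star $(x',D')$
supported by $E'$. Choose one such star and set $K_v=Q(v,D'\sm\{j\})$. This
is a subcube of dimension $R-1$, and
\begin{equation}\label{corner}
K_v\sm E'=\{v\}.
\end{equation}

Now let $f$ be given. For each $v\notin E'$ and each star $(x,D)$ of the
family in $\gO_m$, take the term
\[
Q(x,I)\times K_v,\qquad\text{where }I=\{i\in D:f(x+e_i,v)=1\}.
\]
By \eqref{select} and \eqref{corner}, every point of this term outside $X$
is of the form $(x+e_i,v)$ with $i\in I$, and so is a one of $f$.
Conversely, if $(u,v)\notin X$ and $f(u,v)=1$, then $u$ is a leaf of some
star, and the corresponding term contains $(u,v)$. If we add the terms
$\{u\}\times\gO_{m'}$ for $u\in E$ and $\gO_m\times\{v\}$ for $v\in E'$, we
therefore have a DNF for $f\vee\one_X$.

Every term has dimension at least $R-1\ge\lfloor\eps n/C\rfloor$, and the
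number of terms is at most
\[
\frac{21\cdot2^n}R+2^m+2^{m'}\le\frac{22\cdot2^n}R
\le\frac{C\,2^n}{1+\eps n}.
\]
\qed

\section{Lower bounds}

The upper bound in Theorem~\ref{Tworst} is given by Theorem~\ref{Tupper},
and that in Theorem~\ref{Trandom} by Theorems~\ref{Tupper} and~\ref{TKK}.
When $\eps$ is at least a positive constant, both lower bounds follow from
Lemma~\ref{Lcount} with $\gamma=1/2-\eps_0$. So only small $\eps$ remains.

Here the point is that a typical input has just $O(\eps n)$ neighbors in a
set of measure $O(\eps)$. This limits the choice of a term through that
input much more severely than the count in Lemma~\ref{Lcount} does.

\mn
{\em Proof of Theorem} \ref{Tworst}. We may assume $\eps\le1/200$. Let
$M=2^{n-1}$, and consider the $2^M$ functions $f$ that vanish at all points
of even weight. Set
\[
\sigma=\frac1{20(1+200\eps n)},\qquad s=\sigma M.
\]
It is enough to show that fewer than $2^M$ of these functions have
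$L_\eps(f)\le s$.

Suppose $g$ is a DNF with at most $s$ terms and $\mu(g\ne f)\le\eps$. Let
$E$ be the set of even points accepted by $g$, so that
$|E|\le2\eps M\le M/100$. Call an odd point {\em light} if it has at most
$200\eps n$ neighbors in $E$. Counting edges shows that all but at most
$M/100$ of the odd points are light.

Let $g'$ consist of those terms of $g$ that contain a light point. Then
$g'$ agrees with $g$ at light points, and so differs from $f$ at no more
than $M/50$ odd points. Each term of $g'$ is of the form $Q(y,I)$, with $y$
light and $y+e_i\in E$ for all $i\in I$. Thus, once $E$ is known, the terms
of $g'$ come from a list of at most $M2^{200\eps n}$ subcubes.

We can now specify $f$ by giving $E$, then $g'$, and then the odd points at
which $g'$ and $f$ differ. Write $h$ for binary entropy, and recall that
$\sum_{i\le s}\binom Ki\le(eK/s)^s$ for $0<s\le K$. The logarithm of the
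number of possibilities is at most
\[
\big[h(1/100)+\sigma\log(e/\sigma)+200\eps n\sigma+h(1/50)\big]M
\le[0.09+0.29+0.05+0.15]M<M.
\]
\qed

\medskip
For a random $f$, the neighbors of a point within a term need not be
errors, so the set of errors cannot play the role of $E$. We replace it by
a union of terms that is grown for as long as it stays cheap to describe.

\mn
{\em Proof of Theorem} \ref{Trandom}. We may assume that $\eps\le1/50$ and
that $n$ is large.

Given $W\sub\gO_n$, a subcube $Q$ and a point $y\in Q$, let $w(y)$ be the
number of neighbors of $y$ in $W$, and $d(y,Q)$ the number in $Q\sm W$. The
{\em cost} of $(y,Q)$ relative to $W$ is
\[
\kappa_W(y,Q)=w(y)+5\,(d(y,Q)+1)\log n.
\]
A subcube containing $y$ is determined by the neighbors of $y$ that it
contains. So at most $2^{w(y)}\binom nd$ such subcubes have $d(y,Q)=d$, and
for every $W$ and $y$,
\begin{equation}\label{kraft}
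\sum_{Q\ni y}2^{-\kappa_W(y,Q)}\le n^{-5}(1+n^{-5})^n\le2n^{-5}.
\end{equation}

A {\em batch} is a (possibly empty) set of pairs $(y,Q)$ with $y\in Q$, no
two having the same $y$. A {\em history} is a sequence of $n^2+1$ batches.
Its {\em span} is the union of all its subcubes. Its {\em cost} is the sum
of the costs of its pairs, each taken relative to the union of the subcubes
in earlier batches. None of these notions involves $f$.

\mn
{\em Claim A.} W.h.p.\ the following holds for all histories. If the span
$Z$ and the cost $\kappa$ satisfy $|Z|\ge\max\{16\kappa,\,2^n/n^2\}$, then
$f$ vanishes on at least a quarter of $Z$.

\mn
{\em Proof.} Applying \eqref{kraft} one batch at a time, we find that the
sum of $2^{-\kappa}$ over all histories is at most
\[
(1+2n^{-5})^{2^n(n^2+1)}\le\exp[4\cdot2^n/n^3].
\]
For a single history as in the claim, Hoeffding's inequality bounds the
probability of failure by
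\[
e^{-|Z|/8}\le2^{-\kappa}\exp[-2^n/(16n^2)].
\]
The claim follows by summing.\qed

\medskip
From now on, fix an $f$ that satisfies the conclusion of Claim A and has
$\mu(f^{-1}(1))\ge0.49$. (Neither condition depends on $\eps$.) Let $g$ be
any DNF with $\mu(g\ne f)\le\eps$.

We build a history from the terms of $g$. Suppose $W$ is the union of the
subcubes in the batches constructed so far. To form the next batch, go
through the points $y\in\gO_n$ in some order. If some term $Q\ni y$ has at
least $16\kappa_W(y,Q)$ points not yet covered, either by $W$ or by earlier
choices in the present batch, then add one such pair $(y,Q)$.

Stop after the first batch that covers fewer than $2^n/n^2$ new points.
This happens within $n^2+1$ batches, and any remaining batches are left
empty. From here on, $W$ and $W'$ denote the unions just before and just
after the batch at which we stop. Thus $|W'\sm W|<2^n/n^2$.

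The span $W'$ has size at least 16 times the cost of the history, and $g=1$
on $W'$. So Claim A gives
\begin{equation}\label{small}
\mu(W')\le4\eps+n^{-2}.
\end{equation}
Also, no pair was added at any $y\notin W'$, and hence
\begin{equation}\label{stuck}
|Q\sm W'|<16\kappa_W(y,Q)\qquad
\text{for every term $Q$ and every }y\in Q\sm W'.
\end{equation}

Set $\omega=10(4\eps n+1)$. Call a point $y$ {\em plain} if it is not in
$W'$, has no neighbor in $W'\sm W$, and has at most $\omega$ neighbors in
$W$. By \eqref{small} and Markov's inequality, the points that are not
plain have measure at most
\[
(4\eps+n^{-2})+n^{-1}+1/10<0.19.
\]
Since $\mu(g^{-1}(1))\ge0.47$, the terms of $g$ cover at least $2^n/4$
plain points. The theorem is therefore a consequence of

\mn
{\em Claim B.} Each term of $g$ contains $O(\eps n+\log n\log\log n)$ plain
points.

\mn
{\em Proof.} Let $Q$ be a term containing $t\ge1$ plain points, and set
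$P=Q\sm W'$. For a plain $y\in Q$, the number $d(y,Q)$ is just the number
of neighbors of $y$ in $P$. If $\delta$ is the least of these numbers, then
\eqref{stuck} gives
\[
t\le|P|<16\big(\omega+5(\delta+1)\log n\big).
\]
When $\delta\log n\le\omega$, this is $O(\eps n+\log n)$ and we are done.
So suppose $\delta\log n>\omega$. Then $\delta\ge1$ and
\begin{equation}\label{Psize}
|P|<176\,\delta\log n.
\end{equation}

If $\delta\le1000\log n$, then Theorem~\ref{Tiso} gives
$t\delta\le|P|\log|P|$. With \eqref{Psize} this yields
$t=O(\log n\log\log n)$.

If $\delta>1000\log n$, set $a=\lceil400\log n\rceil$, so that
$a\le\delta/2$. Two distinct points of the cube have at most two common
neighbors. So any $a$ plain points of $Q$ would have, between them, at
least
\[
a\delta-2\binom a2\ge a\delta/2\ge200\,\delta\log n
\]
neighbors in $P$. This contradicts \eqref{Psize}, and hence $t<a$.\qed

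\begin{thebibliography}{9}

\bibitem{AL} M. Ajtai and N. Linial, The influence of large coalitions,
{\em Combinatorica} {\bf 13} (1993), 129--145.

\bibitem{BT} E. Blais and L.-Y. Tan, Approximating Boolean functions with
depth-2 circuits, {\em SIAM J. Comput.} {\bf 44} (2015), 1583--1600.
(Preliminary version in CCC 2013.)

\bibitem{Ha} S. Hart, A note on the edges of the $n$-cube,
{\em Discrete Math.} {\bf 14} (1976), 157--163.

\bibitem{KK} J. Kahn and G. Kalai, Functions without influential
coalitions, arXiv preprint, August 2013.

\bibitem{Ko} A. D. Korshunov, On the complexity of the shortest disjunctive
normal forms of random Boolean functions (in Russian),
{\em Metody Diskret. Anal.} {\bf 40} (1983), 25--53.

\bibitem{Ku} S. E. Kuznetsov, On a lower bound for the length of the
shortest disjunctive normal form of almost all Boolean functions (in
Russian), {\em Veroyatn. Metody Kibern.} {\bf 19} (1983), 44--47.

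\bibitem{Lu} O. B. Lupanov, On the realization of functions of logical
algebra by formulae of finite classes (formulae of limited depth) in the
basis $\&,\vee,\neg$ (in Russian), {\em Problemy Kibernet.} {\bf 6} (1961),
5--14.

\bibitem{Pi} N. Pippenger, The shortest disjunctive normal form of a random
Boolean function, {\em Random Structures Algorithms} {\bf 22} (2003),
161--186.

\end{thebibliography}

\end{document}
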